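\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathsf M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\rT}{\mathrm T}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\HS}{\mathrm{HS}}
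\DeclareMathOperator{\Tr}{Tr}

\title{Optimal CLT for the Toda chain and for $\beta$-ensembles at high temperature: a Gaudin determinant approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for linear eigenvalue statistics of the periodic Toda chain under a generalized Gibbs ensemble. The potential is only required to be measurable and to satisfy an integrability condition. The theorem holds for a test function if and only if that function is square integrable against the density of states, and the variance is given by the dressing formula of generalized hydrodynamics. A finite third moment yields the optimal Berry--Esseen rate $N^{-1/2}$. The same results hold for the real $\beta$-ensemble at high temperature, and the two variances are related by differentiation in the pressure.
\end{abstract}

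\tableofcontents

\section{Introduction}

Under a generalized Gibbs ensemble, the spectrum of the Toda Lax matrix has Gaussian fluctuations when both the potential and the test function are polynomials. This is a theorem of Mazzuca and Memin \cite{MM}, who also related the variance to that of the $\beta$-ensemble at high temperature. Here we remove all regularity assumptions on the potential, determine exactly which test functions are allowed, and obtain the variance in closed form together with the optimal rate of convergence. We first recall the two models.

\subsection{The Toda chain and its random matrix counterpart}

In Flaschka's variables, the periodic Toda chain with $N\ge3$ particles is an isospectral flow on the symmetric matrices $L$ whose only nonzero entries are
\[
L_{jj}=a_j\in\R,\qquad L_{j,j+1}=L_{j+1,j}=b_j>0,\qquad j\in\mathbb Z/N\mathbb Z .
\]
The flow preserves the eigenvalues $\lambda_1,\dots,\lambda_N$ of $L$ and the product $\eps=\prod_jb_j$. The \emph{generalized Gibbs ensemble} (GGE) with pressure $\alpha>0$ and potential $V$ is the invariant measure
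\begin{equation}\label{eq:gge}
\frac1{Z_N^{\rT}}\,e^{-\Tr V(L)}\prod_{j=1}^Nb_j^{2\alpha-1}\,da_j\,db_j .
\end{equation}
We denote by $\PP_N^{\rT}$ the law of the eigenvalues under \eqref{eq:gge}, listed in uniformly random order. The real $\beta$-ensemble at high temperature, $\beta=2\alpha/N$, is the probability measure
\[
\PP_N^{\HT}(d\lambda)\propto\prod_{i<j}|\lambda_i-\lambda_j|^{2\alpha/N}\prod_{j=1}^Ne^{-V(\lambda_j)}\,d\lambda_j .
\]
Spohn \cite{Sp1} compared \eqref{eq:gge} with the tridiagonal model of Dumitriu and Edelman \cite{DE}. He found that the limiting empirical measures $\nu$ of $\PP_N^{\rT}$ and $\mu$ of $\PP_N^{\HT}$ satisfy $\nu=\partial_\alpha(\alpha\mu)$.

\subsection{Main results of the paper}

For non-polynomial potentials, earlier results on \eqref{eq:gge} concern the leading order. Guionnet and Memin \cite{GM} proved a large deviation principle. Grava, Guionnet, Kozlowski and Little \cite{GGKL} proved one with an explicit rate function, of the form proposed by Doyon \cite{Do} and Spohn \cite{Sp3}. To do so they expressed the eigenvalue density through a determinant of hyperelliptic integrals, which is also our starting point.

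Fluctuation results have relied on short-range dependence between the entries of $L$. The transfer operator of \cite{MM} requires a polynomial potential. The dynamical results of Aggarwal and Nicoletti \cite{AN}, whose covariances involve the dressing operator, concern thermal equilibrium, where the entries are independent.

More is known for $\beta$-ensembles at high temperature. Central limit theorems for regular test functions were proved in \cite{NT} for the quadratic potential, in \cite{DM} for smooth potentials, and in \cite{HL} on the circle, with a Wasserstein rate. Uniform bounds on partition functions of log-gases at this temperature scale appear in \cite{DG,DJ,DGR}, and \cite{DGR} deduces a CLT from them. The qualitative part of our result for $\PP_N^{\HT}$ is close to these works. Wider classes of potentials and test functions, and a Berry--Esseen bound for the $\beta$-ensembles, are listed as open problems in \cite{MM}.

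\paragraph{Statement of the results.} We write $\pi(f)=\int f\,d\pi$ and $\phi(x)=\frac12\log(1+x^2)$. The following is our only assumption.

\begin{hypothesis}\label{hyp}
We have $\alpha>0$, the function $V:\R\to(-\infty,+\infty]$ is Borel, and for some $p>1$
\[
0<\int_\R e^{-pV(x)}(1+x^2)^{p\alpha+p-1}\,dx<\infty .
\]
\end{hypothesis}

It holds for every Borel $V\ge c\phi-C$ with $c>2\alpha+1$ that is finite on a set of positive measure. It allows jumps, hard walls, and the Laguerre and Jacobi weights with exponents larger than $-1$. For fixed $V$ it is an open condition on $\alpha$, by H\"older's inequality.

The limiting objects are those of the thermodynamic Bethe ansatz \cite{Sp1,Do}. The next proposition, proved in Appendix~\ref{app}, constructs them in our generality.

\begin{proposition}\label{prop:eq}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item[(a)] There is a unique measure $\rho=\rho_\alpha$ of mass $\alpha$ with $\rho(\phi)<\infty$ such that, for some $\zeta>0$,
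\[
\rho(dx)=\zeta\exp\Big(-V(x)+2\int\log|x-y|\,\rho(dy)\Big)dx .
\]
We set $\mu=\rho/\alpha$.
\item[(b)] Let $\mathbf Th(x)=2\int\log|x-y|\,h(y)\rho(dy)$. For $f\in L^2(\rho)$ there is a unique $f^\sharp\in L^2(\rho)$ such that $\rho(f^\sharp)=0$ and $f^\sharp-\mathbf Tf^\sharp-f$ is constant. The function $f^\sharp-f$ is bounded.
\item[(c)] The derivative $\nu=\partial_\alpha\rho_\alpha$ exists and is a probability measure. It equals $2\gamma\rho$, where $\gamma(x)=\mathrm{const}+\int\log|x-y|\,\nu(dy)$. Moreover $\gamma-\phi$ is bounded and $\inf\gamma>0$.
\end{enumerate}
\end{proposition}

Define
\begin{equation}\label{eq:var}
\sigma^2_{\rT}(f)=\int(f^\sharp)^2\,d\nu,\qquad \sigma^2_{\HT}(f)=\int ff^\sharp\,d\mu .
\end{equation}
In the next two theorems, $(\PP_N,\pi,\sigma)$ stands for either $(\PP_N^{\rT},\nu,\sigma_{\rT})$ or $(\PP_N^{\HT},\mu,\sigma_{\HT})$, and $N$ is large enough in terms of $\alpha$ and $V$.

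\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}, and let $f:\R\to\R$ be Borel.
\begin{enumerate}
\item[(a)] If $f\in L^2(\pi)$, then under $\PP_N$
\[
S(f):=\frac1{\sqrt N}\sum_{j=1}^N\big(f(\lambda_j)-\pi(f)\big)\longrightarrow\mathcal N(0,\sigma^2(f))\quad\text{in law},
\]
and $\sigma(f)>0$ unless $f$ is $\pi$-a.e.\ constant.
\item[(b)] Conversely, if $N^{-1/2}(\sum_jf(\lambda_j)-A_N)$ is tight under $\PP_N$ for some constants $A_N$, then $f\in L^2(\pi)$.
\item[(c)] There is $C=C(\alpha,V)$ such that, for every nonconstant $f\in L^3(\pi)$,
\[
\sup_{x\in\R}\Big|\PP_N\big(S(f)\le x\big)-\PP\big(\mathcal N(0,\sigma^2(f))\le x\big)\Big|\le\frac C{\sqrt N}\,\frac{\|f-\pi(f)\|^3_{L^3(\pi)}}{\|f-\pi(f)\|^3_{L^2(\pi)}} .
\]
\item[(d)] If $f\in L^2(\rho_{\alpha'})$ for some $\alpha'>\alpha$ at which Hypothesis~\ref{hyp} holds, then
\[
\sigma^2_{\rT}(f)=\partial_\alpha\big(\alpha\,\sigma^2_{\HT}(f)\big).
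\]
\end{enumerate}
\end{theorem}

\begin{remark}
The rate in (c) cannot be improved, since $\sum_jf(\lambda_j)$ is an integer when $f$ is an indicator. The growth condition is sharp on the logarithmic scale. Indeed, for $V=c\phi$ Hypothesis~\ref{hyp} means $c>2\alpha+1$. If $0\le c\le2\alpha+1$, then $Z_N^{\rT}=\infty$, because $e^{-\Tr V(L)}\ge(1+\|L\|)^{-cN}$ and $\prod b_j^{2\alpha-1}da_jdb_j$ is homogeneous of degree $(2\alpha+1)N$.
\end{remark}

Behind Theorem~\ref{thm:main} is a comparison of the whole spectrum with an independent sample.

\begin{theorem}\label{thm:iid}
Assume Hypothesis~\ref{hyp}. There are $q>1$ and $C<\infty$ such that
\[
\Big\|\frac{d\PP_N}{d\pi^{\otimes N}}\Big\|_{L^q(\pi^{\otimes N})}\le C .
\]
Conversely, $\PP_N(B_N)\to0$ implies $\pi^{\otimes N}(B_N)\to0$ for any events $B_N$. Moreover, $Z_N^{\rT}$ is finite and $\log Z_N^{\rT}=-N\log(2\zeta)+O(1)$.
\end{theorem}

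\textbf{Plan of the paper.} Section~\ref{sec:app} gives two applications. Section~\ref{sec:gaudin} describes the eigenvalue density of the Toda chain by a Gaudin determinant. Section~\ref{sec:pair} proves a Berry--Esseen bound for mean-field measures with a logarithmic pair interaction. In Section~\ref{sec:proof} we reduce both models to such measures and prove the theorems. The statements of Section~\ref{sec:gaudin} are proved in Section~\ref{sec:tech}, and Section~\ref{sec:end} lists what remains open.

\section{Application}\label{sec:app}

\subsection{The susceptibility matrix}

The static covariance of the conserved fields is an input of linearized generalized hydrodynamics, and Spohn \cite{Sp2} expressed it through the dressing operator. We obtain this formula for every GGE satisfying Hypothesis~\ref{hyp}.

\begin{corollary}
Let $f_1,f_2\in\bigcap_{n<\infty}L^n(\nu)$. Then $(1-\mathbf T)f_i^\sharp=f_i-\nu(f_i)$, and under \eqref{eq:gge}
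\[
\lim_{N\to\infty}\frac1N\mathrm{Cov}\big(\Tr f_1(L),\Tr f_2(L)\big)=\int f_1^\sharp f_2^\sharp\,d\nu .
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:eq} gives $\nu(\mathbf Tf^\sharp)=2\rho(\gamma f^\sharp)=\nu(f^\sharp)$, which identifies the constant in the definition of $f^\sharp$. All moments of $S(f_i)$ are bounded under $\nu^{\otimes N}$, hence under $\PP_N^{\rT}$ by Theorem~\ref{thm:iid} and H\"older's inequality. So the moments converge in Theorem~\ref{thm:main}(a), and we polarize.
\end{proof}

\subsection{The eigenvalue counting function}

\begin{corollary}
Let $f_x=\one_{(-\infty,x]}$. Under \eqref{eq:gge}, the process $x\mapsto S(f_x)$ converges in law, in the Skorokhod space on $[-\infty,\infty]$, to the centred Gaussian process with covariance $\int f_x^\sharp f_y^\sharp\,d\nu$.
\end{corollary}

\begin{proof}
Finite-dimensional convergence follows from Theorem~\ref{thm:main}(a), since $f\mapsto f^\sharp$ is linear. Tightness holds under $\nu^{\otimes N}$ by Donsker's theorem. It transfers because $\PP_N^{\rT}(B)\le C\,\nu^{\otimes N}(B)^{1-1/q}$ for every event $B$.
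\end{proof}

\section{Gaudin Determinant Method}\label{sec:gaudin}

We identify $\Sp=\R\cup\{\infty\}$ with the unit circle through $x=\tan(\vartheta_x/2)$, and set
\[
g(x,y)=\phi(x)+\phi(y)-\log|x-y|=-\log\Big|\sin\frac{\vartheta_x-\vartheta_y}2\Big|\ge0 .
\]
Thus $g(x,\infty)=\phi(x)$. We write $g*\pi(x)=\int g(x,y)\pi(dy)$.

Call a measure \emph{regular} if it has a density in $L^p(d\vartheta)$ for some $p>1$. Hypothesis~\ref{hyp} says that $\mathfrak m=e^{2\alpha\phi-V}dx$ is regular and nonzero. Since
\begin{equation}\label{eq:rho}
\rho=\zeta e^{2\rho(\phi)}e^{-2g*\rho}\,\mathfrak m,\qquad \nu=2\gamma\rho,\qquad \gamma=s_0+\phi-g*\nu
\end{equation}
for a constant $s_0$, the measures $\rho,\mu,\nu$ are regular too.

Let $\pi$ be regular. By H\"older's inequality, $y\mapsto g(\cdot,y)$ is continuous from $\Sp$ to $L^n(\pi)$ for all $n<\infty$, and for some $\theta_0>0$
\begin{equation}\label{eq:expg}
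\sup_y\int e^{\theta_0g(x,y)}\pi(dx)<\infty .
\end{equation}
In particular $g*\pi\in C(\Sp)$. By Proposition~\ref{prop:eq}(c), the function $w=1/\gamma$ belongs to $C(\Sp)$.

For every $\kappa>0$ there is a positive semidefinite kernel $g_0$, a trigonometric polynomial in $\vartheta_x-\vartheta_y$, with
\begin{equation}\label{eq:g0}
g-g_0\ge-\kappa,\qquad \sup_y\|(g-g_0)(\cdot,y)\|_{L^4(\pi)}\le\kappa .
\end{equation}
To get it, truncate the series $\log2-\log|1-te^{i\vartheta}|=\log2+\sum_{n\ge1}t^n\cos(n\vartheta)/n$ with $t<1$ close to $1$, and use $|1-te^{i\vartheta}|\ge\sqrt t\,|1-e^{i\vartheta}|$. It follows that $g$ defines a nonnegative operator on $L^2(\pi)$.

\paragraph{The eigenvalue density.} For $\lambda_1<\dots<\lambda_N$ and $\eps>0$, let
\[
P(z)=\prod_j(z-\lambda_j),\qquad P^-=P+4\eps,\qquad G_j=\{x\in(\lambda_j,\lambda_{j+1}):P(x)P^-(x)>0\}.
\]
If one of the $N-1$ gaps $G_j$ is empty, set $D(\lambda,\eps)=0$.

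Otherwise, counting sign changes shows that $P+t$ has $N$ real zeros for $0\le t\le4\eps$. The principal branch $\omega=(1+4\eps/P)^{-1/2}$ is then holomorphic in the upper half-plane, with positive real part. Let $h_k$ be the real part of a primitive of $\omega(z)/(z-\lambda_k)$, normalized by $h_k(z)-\log|z|\to0$ at infinity. The singularities on $\R$ are integrable, so $h_k$ extends continuously to $\R$. With $\one=(1,\dots,1)^{\mathsf T}$, set
\[
H_{jk}=h_k(\lambda_j),\qquad D(\lambda,\eps)=\Big|\det\begin{pmatrix}H&\one\\ \one^{\mathsf T}&0\end{pmatrix}\Big| .
\]

The following is a version of the separation of variables formula of \cite{vM,GGKL}. We prove it in the form that we need.

\begin{proposition}\label{prop:density}
The image of $\prod_jda_j\,db_j/b_j$ under $L\mapsto(\lambda_1<\dots<\lambda_N,\eps)$ is $D(\lambda,\eps)\,d\lambda\,d\eps/\eps$.
\end{proposition}

Extend $D$ symmetrically in $\lambda$. Write $\phi_j=\phi(\lambda_j)$ and $g_{jk}=g(\lambda_j,\lambda_k)$, and define
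\begin{gather*}
s=\frac1N\Big(\sum_j\phi_j-\log\eps\Big),\qquad \Gamma_j=s+\phi_j-\frac1N\sum_{k\ne j}g_{jk},\\
m_j=\max\big(\phi_j,\max_{k\ne j}g_{jk}\big),\qquad \phi_*=\frac3N\sum_j\phi_j .
\end{gather*}
The \emph{Gaudin matrix} $\mathsf G$ has entries $\mathsf G_{jj}=N\Gamma_j$ and $\mathsf G_{jk}=g_{jk}$ for $j\ne k$. The next statement is the key estimate. It gives a bound valid for every configuration, and asymptotics with an exponentially small error for typical ones.

\begin{proposition}\label{prop:gaudin}
The following hold with absolute constants.
\begin{enumerate}
\item[(a)] If $D>0$, then $Ns\ge-2\phi_*$ and
\[
D\le\sqrt N\prod_j\Big(N(\Gamma_j)_++C\sqrt N(\log N+m_j+\phi_*)\Big).
\]
\item[(b)] If $\varsigma:=\max_je^{(3m_j-N\Gamma_j)/2}\le c/N$, then
\[
D=\Big|\det\begin{pmatrix}\mathsf G+\mathsf E&\one\\ \one^{\mathsf T}&0\end{pmatrix}\Big|,\qquad \max_{j,k}|\mathsf E_{jk}|\le CN\varsigma .
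\]
\end{enumerate}
\end{proposition}

\paragraph{Comparison with independent eigenvalues.} Let $\nu_N=\frac1N\sum_j\delta_{\lambda_j}$, $u=s-s_0$ and $w_j=w(\lambda_j)$. Set
\[
\delta(x)=u-g*(\nu_N-\nu)(x),\qquad \delta_j=u+g*\nu(\lambda_j)-\frac1N\sum_{k\ne j}g_{jk}.
\]
Then $w_j\Gamma_j=1+w_j\delta_j$ and $\nu(w\delta)=2\alpha u-2(\nu_N-\nu)(g*\rho)$.

By Proposition~\ref{prop:density}, the unnormalized law of $(s,\lambda)$ is $\frac N{N!}e^{-2\alpha Ns}D\,ds\,\mathfrak m^{\otimes N}(d\lambda)$. We insert \eqref{eq:rho} and its consequence $2\nu(g*\rho)=2\alpha s_0+2\rho(\phi)-1$. This law becomes
\begin{equation}\label{eq:R}
\frac{N^{N+1}e^{-N}}{N!}(2\zeta)^{-N}\;\cR\;du\,\nu^{\otimes N}(d\lambda),\qquad \cR:=N^{-N}D\,e^{-N\nu(w\delta)}\prod_jw_j .
\end{equation}
Events that are exponentially rare for an independent sample remain so under this weight.

\begin{lemma}\label{lem:global}
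Let $\eta,c>0$, and let $\Omega_N\subset\R^N$ satisfy $\nu^{\otimes N}(\Omega_N^c)\le e^{-cN}$ for large $N$. There are $q>1$ and $c'>0$ such that, for large $N$,
\[
\Big\|\int\cR\,\one\{|u|>\eta\text{ or }\lambda\notin\Omega_N\}\,du\Big\|_{L^q(\nu^{\otimes N})}\le e^{-c'N}.
\]
\end{lemma}

\section{Fluctuation theory for pair interactions}\label{sec:pair}

In this section $\pi$ is a regular probability measure, and $\lambda_1,\lambda_2,\dots$ are independent with law $\pi$. The symbol $\E$ refers to this product law, as do the norms $\|\cdot\|_n$ of random variables. For functions on $\Sp$, $\|\cdot\|_n$ is the norm of $L^n(\pi)$. We write $X=O_n(t)$ if $\|X\|_n\le C_nt$ for every $n<\infty$. Let $\pi_N$ be the empirical measure, and
\[
S(h)=\sqrt N(\pi_N-\pi)(h),\qquad Q_N[k]=\frac1{2N}\sum_{i\ne j}k(\lambda_i,\lambda_j).
\]
A kernel is \emph{degenerate} if it integrates to zero against $\pi$ in each variable. We use the standard consequence of Burkholder's inequality that a degenerate kernel of order $d$ with all moments finite, summed over distinct indices, is $O_n(N^{d/2})$. If it merely has mean zero, the sum is $O_n(N^{d-1/2})$.

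\begin{lemma}\label{lem:exp}
There are absolute constants $c_0,\kappa_0>0$ with the following property. Let $\ell(x,y)$ be centred in $y$, with $\sup_y\|\ell(\cdot,y)\|_4\le\kappa$.
\begin{enumerate}
\item[(a)] For $I\subset\{1,\dots,N\}$, the variable $\Xi_I=\|N^{-1/2}\sum_{j\in I}\ell(\cdot,\lambda_j)\|_{L^4(\pi)}$ satisfies $\E e^{c_0\Xi_I^2/\kappa^2}\le2$.
\item[(b)] If $\ell$ is degenerate, $\kappa\le\kappa_0$ and $\sup_y\int e^{8\ell(x,y)}\pi(dx)\le2$, then $\E e^{2Q_N[\ell]}\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the fourth power gives $\E\Xi_I^4\le4\kappa^4$. Changing one $\lambda_j$ changes $\Xi_I$ by at most $2\kappa/\sqrt N$. So (a) follows from McDiarmid's inequality.

For (b), $2Q_N[\ell]$ is the average, over a uniformly random subset $I$, of $\sum_{i\notin I}Y(\lambda_i)$ with $Y=\frac4N\sum_{j\in I}\ell(\cdot,\lambda_j)$. By Jensen's inequality it suffices to treat a fixed $I$. We have $\pi(Y)=0$, and $\pi(e^{2Y})\le2$ by convexity. Hence
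\[
\pi(e^Y)\le1+\pi(Y^2e^{Y_+})\le1+2\|Y\|_4^2=1+32\,\Xi_I^2/N .
\]
Integrating out the $\lambda_i$ with $i\notin I$ leaves at most $e^{32\Xi_I^2}$, and (a) applies.
\end{proof}

\begin{definition}
A symmetric degenerate kernel $k$ is \emph{admissible} if two conditions hold. First,
\[
k(x,y)=-(c(x)+c(y))\,g(x,y)+k_1(x,y),
\]
with $c\ge0$ and $k_1$ continuous on $\Sp$ and $\Sp^2$. Second, all eigenvalues of the associated compact operator $\K$ on $L^2(\pi)$ are smaller than $1$.
\end{definition}

Part (a) below is a Laplace estimate in the tradition of \cite{Bo}. Splitting off a positive semidefinite truncation of $g$ is also the approach of \cite{DG,DGR}. Part (b) uses Tikhomirov's differential equation for the characteristic function \cite{Ti}.

\begin{proposition}\label{prop:pair}
Let $k$ be admissible and $Q_N=Q_N[k]$. There are $q>1$, $\eta_0>0$ and centred functions $e_1,\dots,e_d\in C(\Sp)$ such that the following hold for large $N$, with $\chi_N=\one\{\max_l|\pi_N(e_l)|\le\eta_0\}$.
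\begin{enumerate}
\item[(a)] $\|e^{Q_N}\chi_N\|_q\le C$ and $\E[e^{Q_N}\chi_N]\ge c>0$.
\item[(b)] Let $\mathbb Q_N\propto e^{Q_N}\chi_N\,\pi^{\otimes N}$. Let $\pi(f)=0$, $\|f\|_2=1$, $B=\|f\|_3^3<\infty$ and $\sigma^2=\langle f,(1-\K)^{-1}f\rangle$. Then, with $C$ independent of $f$,
\[
\sup_x\big|\mathbb Q_N(S(f)\le x)-\PP(\mathcal N(0,\sigma^2)\le x)\big|\le CB/\sqrt N .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $q_1>q>1$ such that the eigenvalues of $q_1\K$ are still smaller than $1$, and let $1/q=1/q_1+1/q_2$. Replace $g$ by $g_0$ in $k$, approximate the result uniformly by a symmetric continuous kernel of finite rank, and centre it in both variables. This gives $k=k_0+r$, where $r$ is degenerate and
\[
r\le C\kappa,\qquad \sup_y\|r(\cdot,y)\|_4\le C\kappa .
\]
For small $\kappa$, Lemma~\ref{lem:exp}(b) bounds $\|e^{Q_N[r]}\|_{q_2}$, and the eigenvalues of $q_1k_0$ are at most some $\theta\in(0,1)$.

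Let $e_1,\dots,e_d$ be continuous orthonormal eigenfunctions spanning the range of $k_0$, and put $\mathbf S=(S(e_l))_{l\le d}$. Then $q_1Q_N[k_0]\le\frac\theta2|\mathbf S|^2+C$. For $\theta'\in(\theta,1)$ we have $\theta|\mathbf S|^2\le\theta'\max_e\langle e,\mathbf S\rangle_+^2$, where $e$ runs over a finite set of unit vectors. For $0\le t\le2\eta_0\sqrt{dN}$, Bernstein's inequality gives
\[
\PP(\langle e,\mathbf S\rangle>t)\le e^{-t^2/(2+C\eta_0)} .
\]
So for small $\eta_0$, $\|e^{Q_N[k_0]}\chi_N\|_{q_1}$ is bounded, even with $2\eta_0$ in place of $\eta_0$ in $\chi_N$. H\"older's inequality gives the upper bound. The lower bound holds because $\E Q_N^2\le C$ and $\E[1-\chi_N]\le e^{-cN}$.

(b) \emph{Removing one particle.} Write
\[
Q_N=Q'+Y,\qquad Y=\frac1N\sum_{j\ge2}k(\lambda_1,\lambda_j).
\]
Let $\chi'$ be the cutoff for $\lambda_2,\dots,\lambda_N$ at level $2\eta_0$, so that $\chi_N\le\chi'$. Let $R$ and $R'$ be $e^{Q_N}\chi_N$ and $e^{Q'}\chi'$, both divided by $\E[e^{Q_N}\chi_N]$. Since $Q'=\frac{N-1}NQ_{N-1}$, the proof of (a) gives $\|R'\|_q\le C$. The kernel $k$ is bounded above, hence so is $Y$. Therefore
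\begin{equation}\label{eq:loo}
R=R'(1+Y+\Delta),\qquad |\Delta|\le C(Y^2+1-\chi_N),
\end{equation}
where $Y=O_n(N^{-1/2})$ and $\Delta=O_n(N^{-1})$.

For centred $h$, let $S'(h)=N^{-1/2}\sum_{j\ge2}h(\lambda_j)$ and
\begin{align*}
\psi&=\E[Re^{itS(f)}],&\psi_h&=\E[R\,S(h)e^{itS(f)}],\\
\psi^\circ&=\E[R'e^{itS'(f)}],&\psi_h^\circ&=\E[R'S'(h)e^{itS'(f)}].
\end{align*}
Take $0\le t\le T:=c\sqrt N/B$ with $c$ small, noting that $B\ge1$. Put $E_t=e^{itf/\sqrt N}$ and $\epsilon_t=N^{-1/2}+t^2/N$. We shall use
\[
\|\K h\|_\infty\le C\|h\|_{3/2},\qquad |\psi_h^\circ|\le C\|h\|_\infty,\qquad |\pi(E_t)-1|\le t^2/N .
\]

In \eqref{eq:loo}, integrate first over $\lambda_1$ and then apply H\"older's inequality. For any complex $h\in L^{3/2}(\pi)$ this gives
\begin{equation}\label{eq:basic}
\E\big[R\,h(\lambda_1)e^{itS'(f)}\big]=\pi(h)\psi^\circ+N^{-1/2}\psi^\circ_{\K h}+O(\|h\|_{3/2}/N).
\end{equation}
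Taking $h=E_t$ and using $\K1=0$, we get
\begin{equation}\label{eq:psi}
\psi^\circ=(1+O(t^2/N))\,\psi+O((1+t)/N).
\end{equation}
For bounded centred $b$, \eqref{eq:loo} also gives $\psi_b=\psi_b^\circ+O(\|b\|_\infty\epsilon_t)$.

By symmetry, $\psi_h$ is $\sqrt N$ times the left side of \eqref{eq:basic} with $hE_t$ in place of $h$. Combining this with the last estimate for $b=\K h$, we obtain, for centred $h\in L^2(\pi)$,
\begin{equation}\label{eq:stein}
\psi_{h-\K h}=\sqrt N\,\pi(hE_t)\,\psi^\circ+\psi^\circ_{\K(h(E_t-1))}+O(\|h\|_2\,\epsilon_t).
\end{equation}

\emph{The differential equation.} We use \eqref{eq:stein} twice. First take $h=(1-\K)^{-1}b$ with $b$ bounded and centred. Then $\|h\|_\infty\le C\|b\|_\infty$, and we get
\begin{equation}\label{eq:psib}
|\psi_b^\circ|\le C\|b\|_\infty\big(t|\psi^\circ|+(1+t)/\sqrt N\big).
\end{equation}
Next take $h=(1-\K)^{-1}f$, so that $\|h\|_2\le C$ and $\|h\|_3\le C\|f\|_3$. Then
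\[
\sqrt N\,\pi(hE_t)=it\sigma^2+O(Bt^2/\sqrt N),\qquad \|\K(h(E_t-1))\|_\infty\le CBt/\sqrt N .
\]
Since $d\psi/dt=i\psi_f$, equations \eqref{eq:psi}--\eqref{eq:psib} yield
\[
\frac{d\psi}{dt}=-(\sigma^2t+A(t))\,\psi+O(B\epsilon_t),\qquad |A(t)|\le CBt^2/\sqrt N .
\]
The variance $\sigma^2$ lies between two positive constants, so $|A(t)|\le\sigma^2t/2$ on $[0,T]$ if $c$ is small. The difference $\psi-e^{-\sigma^2t^2/2}$ solves an equation of the same form and vanishes at $0$. Hence
\[
|\psi(t)-e^{-\sigma^2t^2/2}|\le CB\int_0^te^{-\sigma^2(t^2-r^2)/4}\epsilon_r\,dr\le CB\min(t,1/t)\,\epsilon_t .
\]
By Esseen's inequality \cite[XVI.3]{Fe}, the Kolmogorov distance is at most
\[
C\int_0^T|\psi(t)-e^{-\sigma^2t^2/2}|\,\frac{dt}t+\frac CT\le\frac{CB}{\sqrt N}. \qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:iid}}\label{sec:proof}

We keep the notation of Section~\ref{sec:pair}. Both theorems will follow from the next statement.

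\begin{proposition}\label{prop:reduce}
For each of the two models there is an admissible kernel $k$ such that
\[
\|\PP_N-\mathbb Q_N\|_{\mathrm{TV}}\le C/\sqrt N,\qquad \langle f,(1-\K)^{-1}f\rangle=\sigma^2(f)
\]
for all centred $f\in L^2(\pi)$. Moreover $d\PP_N/d\pi^{\otimes N}$ is bounded in $L^q$ for some $q>1$.
\end{proposition}

\subsection{The $\beta$-ensemble}

Here $\pi=\mu$. Let $\hat g$ be $g$ centred in both variables, and let $k=-2\alpha\hat g$. Then $\K\le0$, so $k$ is admissible. For centred $f$ we have $(1-\K)^{-1}f=f^\sharp$, which gives the variance. By \eqref{eq:rho},
\[
\frac{d\PP_N^{\HT}}{d\mu^{\otimes N}}\propto e^{Q_N+\cE},\qquad \cE=2\alpha(\pi_N-\mu)(g*\mu-\phi).
\]
The term $\cE$ is bounded above and is $O_n(N^{-1/2})$.

Split $k=-2\alpha\hat g_0-2\alpha(\hat g-\hat g_0)$. The first part contributes at most a constant to $Q_N$, because $g_0$ is positive semidefinite. Lemma~\ref{lem:exp}(b) applies to the second part when $\kappa$ is small. Thus $\|e^{Q_N}\|_2\le C$, and so
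\[
\|e^{Q_N+\cE}\|_2\le C,\qquad \|e^{Q_N+\cE}-e^{Q_N}\chi_N\|_1\le C/\sqrt N .
\]
With Proposition~\ref{prop:pair}(a), this proves Proposition~\ref{prop:reduce} for $\PP_N^{\HT}$.

\subsection{The Toda chain}

Here $\pi=\nu$. Put $v=\sqrt Nu$. All estimates below are uniform in $v$.

\paragraph{Step 1: the quadratic part.} Let $\bar g(x,y)=g(x,y)-g*\nu(x)$ and $Z=N^{-1/2}\sum_l\bar g(\cdot,\lambda_l)$. Let $Z^{(j)}$ be the same sum without the term $l=j$. Then
\begin{equation}\label{eq:delta}
\sqrt N\delta=v-Z,\qquad \sqrt N\delta_j=v-Z^{(j)}(\lambda_j)+N^{-1/2}g*\nu(\lambda_j).
\end{equation}
In particular $\delta_j=O_n((1+|v|)N^{-1/2})$. For $h\in C(\Sp)$, define
\[
h^\flat(y)=\int h(x)\bar g(x,y)\nu(dx),\qquad \ell_h(x,y)=h(x)\bar g(x,y)-h^\flat(y).
\]
The kernel $\ell_h$ is degenerate, and \eqref{eq:delta} gives
\begin{equation}\label{eq:Lambda}
\Lambda(h):=\sum_jh(\lambda_j)\delta_j-N\nu(h\delta)=vS(h)-2Q_N[\ell_h]+\nu_N(h^\flat+h\,g*\nu).
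\end{equation}
Let $\tau=\nu(w^2)$ and $b=w-\nu(w)+(w^2)^\flat$. Completing the square in $v$, we find
\begin{equation}\label{eq:Q}
\cQ:=\Lambda(w)-\frac N2\nu(w^2\delta^2)=Q_N[k]-\frac\tau2\Big(v-\frac{S(b)}\tau\Big)^2+\nu_N(h_0).
\end{equation}
Here $h_0\in C(\Sp)$ collects the last term of \eqref{eq:Lambda} and the diagonal terms, and
\[
k(x,y)=-\ell_w(x,y)-\ell_w(y,x)-\int w(z)^2\bar g(z,x)\bar g(z,y)\,\nu(dz)+\frac{b(x)b(y)}\tau .
\]

We check that $k$ is admissible. It has the required form with $c=w$. For centred $\xi\in L^2(\nu)$ and $t\in\R$, put
\[
\mathsf B(\xi,t)=\xi-w\big(t-g*(\xi\nu)\big).
\]
Expanding the square gives
\begin{equation}\label{eq:B}
\langle\xi,(1-\K)\xi\rangle=\min_t\|\mathsf B(\xi,t)\|_2^2 .
\end{equation}
Suppose $\mathsf B(\xi,t)=0$, and let $h=t-g*(\xi\nu)$. Then $\xi\nu=2h\rho$, so $\rho(h)=0$ and $h+2g*(h\rho)=t$. Integrating against $h\rho$ and using the positivity of $g$ gives $h=0$ $\rho$-a.e. Hence $\xi=0$ and $t=0$. So $\mathsf B$ is injective, and $k$ is admissible by \eqref{eq:B}.

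The map $\mathsf B$ is a compact perturbation of the isomorphism $(\xi,t)\mapsto\xi+t$, so it is also onto $L^2(\nu)$. Since $w\nu=2\rho$ and $\rho(f^\sharp)=0$,
\[
\langle f^\sharp,\mathsf B(\xi,t)\rangle=\langle f^\sharp+2g*(f^\sharp\rho),\xi\rangle=\langle f,\xi\rangle .
\]
Therefore, for centred $f$,
\[
\langle f,(1-\K)^{-1}f\rangle=\sup_{\xi,t}\big(2\langle f,\xi\rangle-\|\mathsf B(\xi,t)\|_2^2\big)=\|f^\sharp\|_2^2=\sigma^2_{\rT}(f).
\]

For $0<\theta\le1$, the middle term of \eqref{eq:Q} is at most $-\theta\tau v^2/4+\theta S(b)^2/(2\tau)$. Take $\theta$ small, and use Proposition~\ref{prop:pair}(a) with the inequalities of Hoeffding and H\"older. We find $q_1>1$ and $c_1>0$ such that
\begin{equation}\label{eq:Qbound}
\|e^{\cQ}\chi_N\|_{q_1}\le Ce^{-c_1v^2}.
\end{equation}
Fix $q\in(1,q_1)$, and define $\Theta$ by $1/q=1/q_1+1/\Theta$.

\paragraph{Step 2: the good set.} We choose first $\kappa>0$ small, with $g_0$ as in \eqref{eq:g0}, and then $\eta>0$ small depending on $g_0$. Let $\Omega_N$ be the set of $\lambda$ such that
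\[
\chi_N=1,\qquad \nu_N(w)\ge\tfrac12\nu(w),\qquad \|g_0*(\nu_N-\nu)\|_\infty\le\eta,
\]
and, for every $j$,
\[
m_j\le\eta N,\qquad |\delta_j-u|\le\eta,\qquad \frac1N\sum_{l\ne j}|g-g_0|(\lambda_j,\lambda_l)\le2\kappa .
\]
These conditions do not involve $u$. By \eqref{eq:expg} and Chernoff bounds, taken conditionally on $\lambda_j$ for the last three, $\nu^{\otimes N}(\Omega_N^c)\le e^{-cN}$.

Let $\mathcal G$ be the event $\{\lambda\in\Omega_N,\ |u|\le\eta\}$. On $\mathcal G$ we have $|w_j\delta_j|\le C\eta\le\frac12$. With $\Psi(y)=y-\log(1+y)$, we can therefore write
\begin{equation}\label{eq:split}
\cR=\cD\,e^{\cQ+\cE},\qquad \cD=\frac D{\prod_jN\Gamma_j},\qquad \cE=\frac N2\nu(w^2\delta^2)-\sum_j\Psi(w_j\delta_j).
\end{equation}

\paragraph{Step 3: the determinant.} We claim that there is a bounded deterministic sequence $d_N$ such that
\begin{equation}\label{eq:Dclaim}
\cD\,\one_{\mathcal G}\le C,\qquad (\log\cD-d_N)\one_{\mathcal G}=O_n\big((1+|v|)N^{-1/2}\big).
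\end{equation}
On $\mathcal G$, let $y_j=(N\Gamma_j)^{-1/2}$ and $A_{jl}=y_jg_{jl}y_l\one_{j\ne l}$, and set
\[
\M=\begin{pmatrix}A&y\\y^{\mathsf T}&-1\end{pmatrix}.
\]
We have $y_j^2\le2\|w\|_\infty/N$ and $c\le|y|\le C$. Also $\|A\|\le C$, since the row sums of $A$ are bounded.

Now split $g=g_0+(g-g_0)$ in $A$. The first part is positive semidefinite up to a missing diagonal of size $O(1/N)$. The second has absolute row sums at most $4\|w\|_\infty\kappa$. So $I+A\ge\frac12$ for small $\kappa$ and large $N$. The Schur complement $-y^{\mathsf T}(I+A)^{-1}y$ is bounded away from $0$, and hence $\|(I+\M)^{-1}\|\le C$.

For small $\eta$, Proposition~\ref{prop:gaudin}(b) applies with $\varsigma\le e^{-cN}$. It gives
\[
\cD=(1+O(e^{-c'N}))\,|\det(I+\M)|=(1+O(e^{-c'N}))\det(I+A)\;y^{\mathsf T}(I+A)^{-1}y .
\]
Hadamard's inequality gives $\det(I+A)\le1$, which proves the first part of \eqref{eq:Dclaim}.

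On $\mathcal G$ the spectrum of $\M$ lies in a fixed compact set avoiding $-1$. Choose $F\in C_c^\infty(\R)$ equal to $\log|1+x|-x$ on that set and near $0$. Since $\Tr\M=-1$,
\[
\log|\det(I+\M)|=\Tr F(\M)-1 .
\]
Let $\M_0$ be defined like $\M$, with $(w_j/N)^{1/2}$ in place of $y_j$. It is defined for almost every $\lambda$, does not depend on $v$, and satisfies $\|\M_0\|_{\HS}=O_n(1)$. On $\mathcal G$ we have $y_j=(w_j/N)^{1/2}(1+O(|\delta_j|))$. As $|F'(x)|\le C|x|$,
\[
|\Tr F(\M)-\Tr F(\M_0)|\one_{\mathcal G}\le C\|\M_0\|_{\HS}\|\M-\M_0\|_{\HS}\one_{\mathcal G}=O_n\big((1+|v|)N^{-1/2}\big).
\]

Finally, write $\M_0=\M^{(j)}+\mathsf E^{(j)}$, where $\M^{(j)}$ is $\M_0$ with its $j$th row and column set to zero. Then $\M^{(j)}$ does not depend on $\lambda_j$. The first-order term $\Tr[F'(\M^{(j)})\mathsf E^{(j)}]$ vanishes, because $F'(\M^{(j)})$ is block diagonal and $\mathsf E^{(j)}$ is block off-diagonal. So
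\[
|\Tr F(\M_0)-\Tr F(\M^{(j)})|\le\|F''\|_\infty\|\mathsf E^{(j)}\|_{\HS}^2=O_n(1/N).
\]
Burkholder's inequality for the Doob martingale now gives $\Tr F(\M_0)-\E\Tr F(\M_0)=O_n(N^{-1/2})$. This proves \eqref{eq:Dclaim} with $d_N=\E\Tr F(\M_0)-1$, which is bounded because $|F(x)|\le Cx^2$.

\paragraph{Step 4: the remainder.} We claim that
\begin{equation}\label{eq:Eclaim}
\cE\,\one_{\mathcal G}=O_n\big((1+|v|)^3N^{-1/2}\big),\qquad \|e^{\cE}\one_{\mathcal G}\|_\Theta\le Ce^{c_1v^2/2}.
\end{equation}
For the first bound, use $\Psi(y)=y^2/2+O(|y|^3)$ and \eqref{eq:delta}. Up to an error of the claimed size, $-2\cE$ equals
\[
\frac1N\sum_j\Big[w_j^2\big(v-Z^{(j)}(\lambda_j)\big)^2-\nu\big(w^2(v-Z^{(j)})^2\big)\Big].
\]
After expansion, this is the sum of four terms:
\begin{itemize}
\item $v^2(\nu_N-\nu)(w^2)$;
\item $-4vN^{-1/2}Q_N[\ell_{w^2}]$;
\item $N^{-2}$ times a degenerate sum of order three;
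\item $N^{-2}$ times a mean-zero sum of order two.
\end{itemize}
Each is $O_n((1+v^2)N^{-1/2})$.

For the second bound, let $\xi=u-g_0*(\nu_N-\nu)$. This is a trigonometric polynomial of fixed degree, and $\|\xi\|_\infty\le2\eta$ on $\mathcal G$. From $\delta_j^2\ge2\xi(\lambda_j)\delta_j-\xi(\lambda_j)^2$ we get
\[
\sum_jw_j^2\delta_j^2\ge N\nu(w^2\delta^2)-N\nu(w^2(\delta-\xi)^2)+2\Lambda(w^2\xi)-N(\nu_N-\nu)(w^2\xi^2).
\]
On $\mathcal G$ we also have $2\Psi(w_j\delta_j)\ge(1-C\eta)w_j^2\delta_j^2$. Hence
\[
2\cE\le N\nu(w^2(\delta-\xi)^2)+C\eta N\nu(w^2\delta^2)+2|\Lambda(w^2\xi)|+N|(\nu_N-\nu)(w^2\xi^2)| .
\]
Since $\delta-\xi=-(g-g_0)*(\nu_N-\nu)$, Lemma~\ref{lem:exp}(a) bounds the exponential moment of order $\Theta$ of the first term, once $\kappa$ is small. This fixes $g_0$.

Expand $\xi=\sum_l\xi_l\varphi_l$ in the trigonometric basis. On $\mathcal G$ we have $|\xi_l|\le C\eta$ and $\sqrt N|\xi_l|\le C(|v|+\sum_i|S(\varphi_i)|)$. By \eqref{eq:delta} and \eqref{eq:Lambda}, the other three terms are at most
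\[
C(g_0)\,\eta\,\Big(1+v^2+\|Z\|_{L^2(\nu)}^2+\sum_hS(h)^2+\sum_l|Q_N[\ell_{w^2\varphi_l}]|\Big),
\]
where $h$ runs over a fixed finite subset of $C(\Sp)$. Each random term in the bracket has an exponential moment of some positive order, bounded in $N$. This follows from Hoeffding's inequality and from Lemma~\ref{lem:exp}, whose part (b) applies to small multiples of $\pm\ell_{w^2\varphi_l}$ by \eqref{eq:expg}. Taking $\eta$ small proves \eqref{eq:Eclaim}.

\paragraph{Step 5: integration in $v$.} Define
\[
\cR_*=\chi_N\exp\Big(Q_N[k]-\frac\tau2\Big(v-\frac{S(b)}\tau\Big)^2+\nu(h_0)+d_N\Big).
\]
By \eqref{eq:Qbound}--\eqref{eq:Eclaim}, both $\cR\one_{\mathcal G}$ and $\cR_*$ have $L^q$ norm at most $Ce^{-c_1v^2/2}$, and
\[
(\log\cR-\log\cR_*)\one_{\mathcal G}=O_n\big((1+|v|)^3N^{-1/2}\big).
\]
Since $|\cR-\cR_*|\le(\cR+\cR_*)|\log\cR-\log\cR_*|$, H\"older's inequality gives
\[
\int\E\big[|\cR-\cR_*|\one_{\mathcal G}\big]\,dv\le C/\sqrt N .
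\]
The contribution of $\mathcal G^c$ is exponentially small. For $\cR$ this is Lemma~\ref{lem:global}, and for $\cR_*$ it follows from the $L^q$ bound.

Now $\int\cR_*\,dv=C_Ne^{Q_N}\chi_N$, with $C_N$ between two positive constants. After decreasing $q$ if necessary, the function $\mathcal I=\int\cR\,dv$ therefore satisfies
\begin{equation}\label{eq:I}
\|\mathcal I\|_q\le C,\qquad \|\mathcal I-C_Ne^{Q_N}\chi_N\|_1\le C/\sqrt N,\qquad c\le\E\mathcal I\le C .
\end{equation}
By \eqref{eq:R}, $d\PP_N^{\rT}/d\nu^{\otimes N}=\mathcal I/\E\mathcal I$. This completes the proof of Proposition~\ref{prop:reduce}. \qed

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
The $L^q$ bound is part of Proposition~\ref{prop:reduce}. If $\PP_N(B_N)\to0$, then $\E[e^{Q_N}\chi_N\one_{B_N}]\to0$. Under $\pi^{\otimes N}$, $Q_N$ is bounded in $L^2$ and $\chi_N\to1$ in probability, so $\pi^{\otimes N}(B_N)\to0$. The estimate on $Z_N^{\rT}$ follows from \eqref{eq:R}, \eqref{eq:I} and Stirling's formula.
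\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (c) follows from Propositions~\ref{prop:pair}(b) and~\ref{prop:reduce}. These also show that $\sigma(f)$ is comparable to $\|f-\pi(f)\|_2$.

For (a), approximate $f$ in $L^2(\pi)$ by bounded functions $f_M$, to which (c) applies. By Theorem~\ref{thm:iid} and Chebyshev's inequality,
\[
\PP_N(|S(f-f_M)|>t)\le C\big(\|f-f_M\|_2^2/t^2\big)^{1-1/q}
\]
uniformly in $N$. Since $\sigma(f_M)\to\sigma(f)$, (a) follows.

For (b), Theorem~\ref{thm:iid} shows that the sequence is also tight under $\pi^{\otimes N}$. Hence $|\pi(e^{itf/\sqrt N})|^{2N}\ge\frac12$ for some $t>0$ and all large $N$. This gives
\[
N\,\E\big[1-\cos\big(t(f(\lambda_1)-f(\lambda_2))/\sqrt N\big)\big]\le\log2 .
\]
By Fatou's lemma $f(\lambda_1)-f(\lambda_2)$ is square integrable, and so $f\in L^2(\pi)$.

For (d), take $\alpha_1=\alpha$ and $\alpha_2$ close to $\alpha$, and index all objects accordingly. The function $f_i^\sharp+2g*(f_i^\sharp\rho_i)-f$ is constant, and $\rho_i(f_i^\sharp)=0$. Integrate the relation for $i=1$ against $f_2^\sharp\rho_2$, and the one for $i=2$ against $f_1^\sharp\rho_1$. On subtracting, the terms containing $g$ cancel:
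\[
\int ff_2^\sharp\,d\rho_2-\int ff_1^\sharp\,d\rho_1=\int f_1^\sharp f_2^\sharp\,d(\rho_2-\rho_1).
\]
By Appendix~\ref{app}, $f_2^\sharp-f_1^\sharp\to0$ uniformly as $\alpha_2\to\alpha_1$. Moreover the density of $(\rho_2-\rho_1)/(\alpha_2-\alpha_1)$ tends to that of $\nu$, and it is dominated by a multiple of that of $\rho_{\alpha'}$. Dominated convergence gives (d).
\end{proof}

\section{Technical Results}\label{sec:tech}

\subsection{Proof of Proposition \ref{prop:density}}

Let $J$ be the upper left $(N-1)\times(N-1)$ block of $L$, and let $Q$ be its characteristic polynomial. Denote its eigenvalues by $\mu_1<\dots<\mu_{N-1}$, and its unit eigenvectors by $U_j$, with $U_j(1)>0$.

By \cite[Section 2]{DE}, $J\mapsto(\mu,(U_j(1))_j)$ is a bijection onto the product of the ordered chamber with the positive part of the unit sphere. It sends $\prod da\prod db/b$ to $d\mu\,d\Sigma/\prod_jU_j(1)$, where $d\Sigma$ is the surface measure. Put $x_j=b_NU_j(1)$, and replace $b_{N-1}$ by $\eps$. Our measure becomes
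\[
da_N\,\frac{d\eps}\eps\prod_{j=1}^{N-1}d\mu_j\,\frac{dx_j}{x_j},\qquad x_j>0 .
\]
Taking residues of $(z-J)^{-1}_{1,N-1}$ gives $U_j(1)U_j(N-1)=b_1\cdots b_{N-2}/Q'(\mu_j)$. Schur's formula for $P(z)=\det(z-L)$ then reads
\[
\frac{P(z)}{Q(z)}=z-a_N-\sum_j\frac{c_j^2}{z-\mu_j},\qquad c_j=x_j+\frac\eps{Q'(\mu_j)x_j}.
\]
With $t_j=|Q'(\mu_j)|x_j^2/\eps$, we obtain
\[
p_j:=P(\mu_j)=-2\eps-\operatorname{sgn}(Q'(\mu_j))\,\eps\,(t_j+t_j^{-1}).
\]
The map $x_j\mapsto p_j$ is two-to-one, and it sends $dx_j/x_j$ to $dp_j/\sqrt{p_j(p_j+4\eps)}$. Up to a null set, its range is $p_j<-4\eps$ if $Q'(\mu_j)>0$, and $p_j>0$ otherwise.

For fixed $\mu$, the data $(a_N,p_1,\dots,p_{N-1})$ determine the monic polynomial $P$ by interpolation. The constraints on the $p_j$ say exactly that $P$ has real zeros $\lambda_1<\dots<\lambda_N$ and that $\mu_j\in G_j$ for all $j$. Passing through the coefficients of $P$, the Jacobian of $\lambda\mapsto(a_N,p)$ is the product of Vandermonde determinants $\Delta(\lambda)\Delta(\mu)$. So the density with respect to $d\lambda\,d\eps/\eps$ is
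\[
\int_{G_1\times\dots\times G_{N-1}}\frac{\Delta(\lambda)\Delta(\mu)}{\prod_j|P(\mu_j)|}\prod_j\omega(\mu_j)\,d\mu_j .
\]
By Cauchy's identity, the fraction is, up to a constant sign, the determinant with rows $((\mu_j-\lambda_k)^{-1})_k$, $j<N$, and last row $\one^{\mathsf T}$. We integrate row by row. On $(\lambda_j,\lambda_{j+1})\setminus G_j$ the function $\omega$ is purely imaginary, so
\[
\int_{G_j}\frac{\omega(x)}{x-\lambda_k}\,dx=H_{j+1,k}-H_{jk}.
\]
Subtracting consecutive rows in the definition of $D$, and expanding along the last column, gives the same determinant. \qed

\subsection{Proof of Proposition \ref{prop:gaudin}}

Set $\beta_j=\eps/|P'(\lambda_j)|$ and $d_j=\min_{k\ne j}|\lambda_j-\lambda_k|$. Then
\begin{equation}\label{eq:beta}
\log\beta_j=2\phi_j-N\Gamma_j,\qquad d_j\ge e^{-m_j}.
\end{equation}
The value of $D$ is unchanged if $H$ is replaced by $\tilde H_{jk}=\phi_j+\phi_k-H_{jk}$. We use repeatedly that, for a real-rooted polynomial, each factor $|x+it-\text{root}|$ increases with $t\ge0$.

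(a) \emph{The bound on $s$.} The three eigenvalues of smallest modulus are consecutive, and $P$ is negative between two of them. So $P^-$ has a zero $\lambda_*$ with
\[
\phi(\lambda_*)\le\frac1{N-2}\sum_j\phi_j\le\phi_* .
\]
Let $x=e^{Ns}=|P(i)|/\eps$. Since $|P(0)|\le|P(i)|$,
\[
1-\frac x2\le\frac{4-x}{4+x}\le\frac{|P^-(0)|}{|P^-(i)|}\le\frac{|\lambda_*|}{\sqrt{1+\lambda_*^2}}\le1-\frac12e^{-2\phi_*}.
\]
Hence $Ns\ge-2\phi_*$.

\emph{Estimates on vertical lines.} Let $z=\lambda_j+it$ with $t>0$. Since $P^-(\lambda_j)=4\eps$ and $|\lambda_j-\lambda_*|\le e^{\phi_j+\phi_*}$,
\[
|P^-(z)|\ge4\eps\max\big(1,\,te^{-\phi_j-\phi_*}\big).
\]
In particular $|P(z)|\le2|P^-(z)|$, and so $|P^-(z)|\ge t|P'(\lambda_j)|/2$. Since $\operatorname{Re}\omega>0$, we have $|\omega-1|\le|\omega^2-1|=4\eps/|P^-|$. Thus
\[
|\omega(\lambda_j+it)-1|\le\min(1,r_j/t),\qquad r_j:=\min\big(8\beta_j,\,e^{\phi_j+\phi_*}\big).
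\]
We integrate along the vertical line from infinity. For $k\ne j$, put $d=|\lambda_j-\lambda_k|$. Then
\begin{equation}\label{eq:off}
|\tilde H_{jk}-g_{jk}|\le\int_0^\infty\frac{\min(1,r_j/t)}{\sqrt{d^2+t^2}}\,dt\le\min\Big(2+\log_+\frac{r_j}d,\ C\sqrt{\frac{r_j}d}\Big).
\end{equation}
For $k=j$ and any $T>0$,
\begin{equation}\label{eq:diag}
H_{jj}=\log T+O(r_j/T)-\operatorname{Re}\int_0^T\omega(\lambda_j+it)\,\frac{dt}t .
\end{equation}

Let $\ell_j=\log N+m_j+\phi_*$. By \eqref{eq:beta} and \eqref{eq:off}, $|\tilde H_{jk}|\le C\ell_j$ for $k\ne j$. In \eqref{eq:diag} take $T=r_j$. For $t\le d_j/\sqrt N$ we have $|P(z)|\le\sqrt e\,t|P'(\lambda_j)|$, so
\[
|\omega(z)|^2\le|P(z)|/(4\eps)\le4t/r_j .
\]
For larger $t$ we use $|\omega|\le2$. This gives $|H_{jj}-\log r_j|\le C\ell_j$. By \eqref{eq:beta}, $|\log r_j|\le N(\Gamma_j)_++C\ell_j$. Hence $|\tilde H_{jj}|\le N(\Gamma_j)_++C\ell_j$. Hadamard's inequality, applied to the rows of the bordered matrix, proves (a).

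(b) By \eqref{eq:beta}, $\beta_j/d_j\le\varsigma^2$. Let $T=\sqrt{\beta_jd_j}$, so that $T/d_j=\beta_j/T\le\varsigma$. For $|z-\lambda_j|\le T$,
\[
P(z)=P'(\lambda_j)(z-\lambda_j)\big(1+O(N|z-\lambda_j|/d_j)\big).
\]
Thus $|P(\lambda_j+T)|\ge\eps/(2\varsigma)>4\eps$, and all gaps are nonempty. So \eqref{eq:off} and \eqref{eq:diag} are available, and the first gives $\tilde H_{jk}=g_{jk}+O(\varsigma)$ for $k\ne j$.

For $0<t\le T$, the same expansion gives
\[
\omega(\lambda_j+it)=\Big(1\pm\frac{4\beta_j}{it}\Big)^{-1/2}+O(Nt/d_j).
\]
Indeed, the logarithmic derivative of $\omega$ with respect to $\log P$ is $2\eps/(P+4\eps)$, which is bounded when $\arg P$ is near $\pm\frac\pi2$. An elementary integration gives
\[
\operatorname{Re}\int_0^T\Big(1\pm\frac{4\beta_j}{it}\Big)^{-1/2}\frac{dt}t=\operatorname{Re}\operatorname{arccosh}\Big(1+\frac{iT}{2\beta_j}\Big)=\log\frac T{\beta_j}+O\Big(\frac{\beta_j}T\Big).
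\]
So \eqref{eq:diag} becomes $H_{jj}=\log\beta_j+O(N\varsigma)$. By \eqref{eq:beta}, this says $\tilde H_{jj}=N\Gamma_j+O(N\varsigma)$. \qed

\subsection{Proof of Lemma \ref{lem:global}}

Expectations are taken under $\nu^{\otimes N}$.

\emph{A continuous majorant.} For $M\ge1$, define the following continuous function on $\mathcal P(\Sp)\times\R$:
\[
\Phi_M(\pi,u)=\int\log\Big(\frac1M+\big(1+w\,[u+g*\nu-(g\wedge M)*\pi]\big)_+\Big)d\pi-2\alpha u+2(\pi-\nu)(g*\rho).
\]
We have $\delta_j\le u+g*\nu(\lambda_j)-(g\wedge M)*\nu_N(\lambda_j)+M/N$ and $N\phi_*\le3\sum_jm_j$. So Proposition~\ref{prop:gaudin}(a) gives
\begin{equation}\label{eq:major}
\cR\le\cT\,e^{N\Phi_M(\nu_N,u)},\qquad \cT=\exp\Big(\frac{C_M}{\sqrt N}\sum_j(\log N+m_j)\Big).
\end{equation}

Whatever the value of $C_M$, we have
\begin{equation}\label{eq:T}
\E\cT^n=e^{o(N)}\quad\text{for every fixed }n .
\end{equation}
To see this, let $m_j'=\max(\phi_j,\max_{k<j}g_{jk})$. A point of the circle is the nearest neighbour of at most two others, so $\sum_jm_j\le3\sum_jm_j'$. By \eqref{eq:expg}, $\E[e^{\theta_0m_j'}\mid\lambda_1,\dots,\lambda_{j-1}]\le CN$. Jensen's inequality then gives $\E\cT^n\le e^{C\sqrt N\log N}$.

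\emph{Large values of $u$.} We have $\Phi_1\le\log(1+u_+)-2\alpha u+C$. So for $A$ large, $\int_{u>A}\cR\,du\le e^{-N}\cT$.

Take also $A\ge|s_0|+2$. If $u<-A$ and $\cR>0$, the bound $Ns\ge-2\phi_*$ forces $\phi_*\ge N$ and $u\ge-s_0-2\phi_*/N$. Hence, for large $N$,
\[
\int_{u<-A}\cR\,du\le\cT e^{CN+4\alpha\phi_*}\one\{\phi_*\ge N\}\le\cT e^{2\sqrt N\phi_*}e^{CN-N^{3/2}} .
\]
The factor $e^{2\sqrt N\phi_*}$ is absorbed in $\cT$ by enlarging $C_M$. Thus the region $|u|>A$ is exponentially negligible in $L^2$, and $\|\int\cR\,du\|_2\le e^{CN}$. By interpolation, it now suffices to prove the lemma with $q=1$ and $|u|\le A$.

\emph{The variational problem.} As $M\to\infty$, $\Phi_M$ decreases to
\[
\Phi(\pi,u)=\int\log(w\gamma'_+)\,d\pi-\big(2\rho(\gamma')-1\big),\qquad \gamma':=s_0+u+\phi-g*\pi ,
\]
whenever $\pi$ is absolutely continuous. Let $\mathcal H(\pi)$ be the entropy of $\pi$ relative to $\nu$. We claim that
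\begin{equation}\label{eq:strict}
\Phi(\pi,u)<\mathcal H(\pi)\quad\text{unless }(\pi,u)=(\nu,0).
\end{equation}
We may assume $\mathcal H(\pi)<\infty$ and $\Phi(\pi,u)>-\infty$. Then $\pi(\phi)<\infty$ by \eqref{eq:expg}, and $g*\pi\le s_0+u+g(\cdot,\infty)$ holds $\pi$-a.e. In particular $\pi$ has finite logarithmic energy on the circle.

We use the domination principle \cite[Theorem II.3.2]{ST}. It states the following for compactly supported probability measures $\pi_1,\pi_2$ in the plane, where $\pi_1$ has finite energy. If their logarithmic potentials satisfy $U^{\pi_1}\le U^{\pi_2}+\mathrm{const}$ $\pi_1$-a.e., then this inequality holds everywhere. Applied to $\pi$ and the point mass at $\infty\in\Sp$, it gives $\gamma'\ge0$ everywhere.

Jensen's inequality now yields
\[
\int\log(w\gamma')\,d\pi-\mathcal H(\pi)\le\log\nu(w\gamma')=\log2\rho(\gamma')\le2\rho(\gamma')-1 ,
\]
with equality throughout only if $\pi=2\gamma'\rho$. In that case $h=\gamma'-\gamma$ lies in $L^2(\rho)$, because $0\le\gamma'\le C+\phi$. It satisfies $\rho(h)=0$ and $h+2g*(h\rho)=u$. The positivity of $g$ forces $h=0$ and $u=0$. This proves \eqref{eq:strict}.

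\emph{Conclusion.} Since $\Phi(\nu,0)=0$, there are $M$ and an open neighbourhood $\mathcal V\subset\{|u|<\eta\}$ of $(\nu,0)$ on which $\Phi_M<c/4$. By \eqref{eq:major} and \eqref{eq:T}, the contribution of $\{(\nu_N,u)\in\mathcal V,\ \lambda\notin\Omega_N\}$ is at most
\[
2\eta\,e^{cN/4}\|\cT\|_2\,e^{-cN/2}=e^{-cN/4+o(N)} .
\]
On the compact set $(\mathcal P(\Sp)\times[-A,A])\setminus\mathcal V$, the functions $\Phi_M-\mathcal H$ are upper semicontinuous and decrease with $M$. By \eqref{eq:strict} and compactness, one of them is bounded above there by some $-2c''<0$. We use \eqref{eq:major} with this $M$. By Sanov's theorem and Varadhan's upper bound, the contribution of this set on $\{\cT\le e^{c''N}\}$ is at most $e^{-c''N+o(N)}$. The contribution of $\{\cT>e^{c''N}\}$ is at most $e^{CN-nc''N}\E\cT^{n+1}$, which is exponentially small for large $n$. \qed

\section{Conclusion and Outlooks}\label{sec:end}

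For the Toda chain and the real $\beta$-ensemble at high temperature, the spectrum is contiguous to an independent sample from the density of states. The CLT therefore holds for the same test functions as in the independent case, and with the same rate. The interaction changes only the variance, through the map $f\mapsto f^\sharp$.

The polynomial theorem of \cite{MM} is also stated for the Ablowitz--Ladik, Schur, Volterra, exponential Toda and Itoh--Narita--Bogoyavlenskii lattices, and we have not extended it for those models. Our argument needs an analogue of Proposition~\ref{prop:density} and the strict positivity of $\gamma$, and both would have to be examined in each case. Spatial decay of correlations for non-polynomial potentials is also left open, since the eigenvalue law does not record positions along the chain.

\appendix
\section{Proof of Proposition \ref{prop:eq}}\label{app}

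(a) The equation for $\rho$ is equivalent to $\rho\propto e^{-2g*\rho}\mathfrak m$. For $U\in C(\Sp)$, let $\rho^U$ be the multiple of $e^{-U}\mathfrak m$ with mass $\alpha$. The map $U\mapsto2g*\rho^U$ is continuous and preserves the closed convex set
\[
\{U\ge0,\ \mathfrak m(U)\le2\alpha\|g*\mathfrak m\|_\infty\}.
\]
On this set Jensen's inequality gives $\rho^U\le C\mathfrak m$, so the image is bounded and equicontinuous. Schauder's theorem provides a fixed point.

Any solution is at most a multiple of $\mathfrak m$, because $g\ge0$. Two solutions $\rho,\rho'$ therefore satisfy
\[
\int\log\frac{d\rho}{d\rho'}\,d(\rho-\rho')=-2\iint g\,d(\rho-\rho')^{\otimes2}\le0 ,
\]
and so $\rho=\rho'$.

(b) If $\rho(h)=0$, then $h-\mathbf Th$ and $h+2g*(h\rho)$ differ by a constant. Uniqueness follows from the positivity of $g$. For the same reason, the operator
\[
\mathcal L_\alpha(U,c)=\big(U+2g*(U\rho)-c,\ \rho(U)\big)
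\]
is injective on $C(\Sp)\times\R$. It is a compact perturbation of the identity, hence invertible. Solve $\mathcal L_\alpha(U,c)=(2g*(f\rho),\rho(f))$ and set $f^\sharp=f-U$.

(c) Write $\rho_\alpha=e^{2\alpha\phi-V-U}dx$. The pair $(U,c)\in C(\Sp)\times\R$ is determined by
\[
U-2g*\rho_\alpha-c=0,\qquad \alpha-\rho_\alpha(\R)=0 .
\]
The left sides are $C^1$ in $(\alpha,U,c)$, and their differential in $(U,c)$ is $\mathcal L_\alpha$. By the implicit function theorem, $\alpha\mapsto(U,c)$ is $C^1$. Differentiating gives $\nu=\partial_\alpha\rho_\alpha=2\gamma\rho$, where $\gamma=\phi-\frac12\partial_\alpha U=s_0+\phi-g*\nu$ and $\nu(\R)=1$.

This also justifies the facts used for Theorem~\ref{thm:main}(d). The difference quotients of $\rho_\alpha$ are dominated by a multiple of $\rho_{\alpha'}$. The data in (b) depend continuously on $\alpha<\alpha'$, and hence so does $f^\sharp-f$ in the uniform norm.

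It remains to show that $\gamma>0$. The formula $\gamma(z)=\mathrm{const}+\int\log|z-y|\,\nu(dy)$ extends $\gamma$ to $\mathbb C$. Since $|\nu|$ is regular and $\nu(\R)=1$, the extension is continuous and tends to $+\infty$ at infinity. Its Riesz measure is $2\gamma\rho$. So $\gamma$ is superharmonic on the bounded open set $\{\gamma<0\}$ and vanishes on its boundary. By the minimum principle this set is empty. Thus $\nu\ge0$, and $\gamma(x+it)>\gamma(x)\ge0$ for $t\ne0$.

Fix $x_0\in\R$. Let $h\ge\gamma$ be the harmonic function in the disc $\{|z-x_0|<r\}$ with boundary values $\gamma$, so that $h(x_0)>0$. The Poisson--Jensen formula and Harnack's inequality give
\begin{align*}
\gamma(x_0)&=h(x_0)-2\int_{|y-x_0|<r}\log\frac r{|y-x_0|}\,\gamma(y)\rho(dy)\\
&\ge h(x_0)\Big(1-C\int_{|y-x_0|<r}\Big(1+\log\frac r{|y-x_0|}\Big)\rho(dy)\Big).
\end{align*}
The last integral tends to $0$ with $r$, since $\rho$ is regular. Hence $\gamma(x_0)>0$. By continuity and growth at infinity, $\inf\gamma>0$. \qed

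\end{document}
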